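\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cp}{\mathcal{P}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}

\begin{document}

\title{\bf A short proof of convergence to self-similarity for a singular
diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar and Lauren\c cot showed that non-negative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^q=0 \quad\hbox{in } (0,\infty)\times\real^N
$$
with rapidly decaying initial data approach the self-similar very singular
solution when $2N/(N+1)<p<2$ and $p/2<q<p-N/(N+1)$. We prove their theorem by
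comparison with one supersolution and one subsolution, both given by the same
explicit formula in terms of the self-similar profile. The uniqueness of the
very singular solution, on which the original proof rests, is not used. We
recover it afterwards from the same two barriers.
\end{abstract}

\noindent {\bf AMS Subject Classification:} 35K67, 35K92, 35B40, 35B51, 35D40.

\medskip

\noindent {\bf Keywords:} large time behavior, $p$-Laplacian, gradient
absorption, very singular solution, comparison principle.

\section{Introduction and results}\label{sec1}

This note is concerned with the behavior as $t\to\infty$ of non-negative
viscosity solutions to the Cauchy problem
\begin{align}
\cp u:=\partial_t u-\Delta_p u+|\nabla u|^q&=0
\quad\text{in } Q_\infty:=(0,\infty)\times\real^N, \label{eq1}\\
u(0)&=u_0 \quad\text{in } \real^N, \label{inco}
\end{align}
where $\Delta_p u=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and
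\begin{equation}\label{rexp}
\frac{2N}{N+1}<p<2,\qquad \frac p2<q<p-\frac{N}{N+1}.
\end{equation}

For these exponents neither diffusion nor absorption prevails, and the dynamics
is described by a \emph{very singular solution}, that is, a solution issuing
from an infinite mass placed at the origin. Such solutions were discovered by
Brezis, Peletier, and Terman \cite{BPT86} for the heat equation with zero order
absorption. Their role for large times is studied in \cite{KP85} for that
equation and in \cite{CQW03b} for its singular $p$-Laplacian counterpart. For
gradient absorption and $p=2$, existence, uniqueness, and convergence are proved
in \cite{BL01}, \cite{BKL04}, and \cite{BKaL04}, respectively. The range
\eqref{rexp} was settled by Iagar and Lauren\c cot in three papers, which deal
with the Cauchy problem \cite{IL1}, the self-similar profile \cite{IL2}, and the
large time behavior \cite{IL3}.

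We assume \eqref{rexp} throughout and put
$$
\a:=\frac{p-q}{2q-p},\quad \b:=\frac{q-p+1}{2q-p},\quad
\mu:=\frac{p}{2-p},\quad \nu:=\frac{1}{2-p},\quad \theta:=\frac{2q-p}{2-p}.
$$
These numbers are positive and satisfy
\begin{equation}\label{exp1}
\b\mu-\a=\nu>1,\qquad \mu>\frac{\a}{\b}>N.
\end{equation}
The radially symmetric self-similar very singular solution constructed in
\cite{IL2} is
\begin{equation}\label{defU}
U(t,x)=t^{-\a}f(|x|t^{-\b}),
\end{equation}
with the profile $f$ recalled in Theorem~\ref{th.profile} below. Our purpose is
to give a short proof of the main result of \cite{IL3}.

\begin{theorem}[{\cite[Theorem~1.1]{IL3}}]\label{th.asympt}
Assume that
\begin{equation}\label{data1}
u_0\in L^1(\real^N)\cap W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad
u_0\not\equiv0,
\end{equation}
and
\begin{equation}\label{data2}
\lim_{|x|\to\infty}|x|^{\a/\b}u_0(x)=0.
\end{equation}
Then the solution $u$ to \eqref{eq1}-\eqref{inco} satisfies
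$$
\lim_{t\to\infty}t^{\a}\|u(t)-U(t)\|_\infty=0.
$$
\end{theorem}

The only earlier proof we know of is that of \cite{IL3}. It begins with a
well-posedness theory for measures as initial data, which provides fundamental
solutions. A minimal and a maximal very singular solution are then constructed,
and identified through the uniqueness theorem for profiles of \cite{IL2}. This
yields the result below, then an elliptic comparison principle, and finally
Theorem~\ref{th.asympt} by means of half-relaxed limits.

\begin{theorem}[{\cite[Theorem~1.2]{IL3}}]\label{th.VSS}
The function $U$ is the only very singular solution to \eqref{eq1} in the sense
of Definition~\ref{def.VSS}.
\end{theorem}

Our proof of Theorem~\ref{th.asympt} involves none of these steps. It relies on
two published results: the comparison principle \cite{OS}, and the existence of
the profile $f$ appearing in the statement, with its behavior at zero and at
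infinity \cite{IL2}. We use neither the uniqueness of $f$ nor any other solution
of the profile equation, and we need no gradient estimate, integral estimate, or
compactness argument.

The idea is as follows. The function $\lambda^\mu U(t,\lambda x)$ is a
supersolution for $\lambda>1$ and a subsolution for $\lambda<1$. However, its
defect is a multiple of $|\nabla U|^q$, which vanishes at the origin and is
negligible at infinity. We cure the first degeneracy by a small change of the
unit of time, and the second by replacing $f$ with
$$
\big(f^{1/n}+\delta\big)^n,\qquad n \text{ large},\quad |\delta| \text{ small}.
$$
This also lifts the tail if $\delta>0$ and cuts it off if $\delta<0$. The
differential inequalities are now strict, so they survive a small change of the
exponents $\a$ and $\b$. We thus obtain a supersolution which is more singular
than $U$ at $t=0$ and a subsolution which is less singular, both being close to
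$U$ at $t=1$. The rescaled solutions are trapped between them.

Several ingredients are borrowed. The scaling $\lambda^\mu u(t,\lambda x)$
underlies the study of profiles in \cite{CQW03a,IL2}, and is applied to
sign-changing profiles in \cite[Section~5]{IL3} to get a rough lower bound. The
reduction to time $t=1$ by rescaling is classical \cite{KP85}. Trapping a
solution between slowly modulated copies of its limit goes back at least to
Fife and McLeod \cite{FM77}. The new ingredient is the pair of barriers in
Proposition~\ref{pr.bar}.

\medskip

\noindent\textbf{Organisation of the paper.} Section~\ref{sec2} recalls the
results we quote and gives two elementary tail estimates. The barriers are built
in Section~\ref{sec3}, and Theorem~\ref{th.asympt} is proved in
Section~\ref{sec4}. Section~\ref{sec5} is a complement, in which
Theorem~\ref{th.VSS} is deduced with the help of known estimates from
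\cite{DBH90,IL1}.

\section{Well-posedness and tail estimates}\label{sec2}

\subsection{Viscosity solutions}\label{sec2vs}

Solutions are understood in the sense of \cite{OS}, as in \cite{IL1,IL2,IL3}. A
$C^2$ function $\varphi$ is \emph{admissible} if, near each point $(t_0,x_0)$
where $\nabla\varphi$ vanishes,
$$
|\varphi(t,x)-\varphi(t_0,x_0)-\partial_t\varphi(t_0,x_0)(t-t_0)|
\le g(|x-x_0|)+o(|t-t_0|)
$$
for some $g\in C^2([0,\infty))$ such that $g(0)=g'(0)=g''(0)=0$, $g''>0$ in
$(0,\infty)$, and $g'(r)^{p-2}g''(r)\to0$ as $r\to0$. Integrating the last
condition twice gives
\begin{equation}\label{flat}
g(r)=o(r^{p'}) \quad\text{as } r\to0,\qquad p':=\frac{p}{p-1}.
\end{equation}

\begin{definition}\label{def.visc}
A continuous function $w$ is a subsolution to \eqref{eq1} in an open set if, for
each admissible $\varphi$ and at each local maximum point of $w-\varphi$, we
have $\cp\varphi\le0$ when $\nabla\varphi\ne0$ and $\partial_t\varphi\le0$ when
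$\nabla\varphi=0$. Supersolutions are defined with local minima and the reverse
inequalities. A solution is a function having both properties.
\end{definition}

Where $w$ is $C^2$ and $\nabla w\ne0$, only the sign of $\cp w$ has to be
checked. The definition is invariant under translations, addition of constants,
and the rescaling
\begin{equation}\label{resc}
w\longmapsto T^{\a}w(Tt,T^{\b}x),\qquad T>0.
\end{equation}
If $u_0$ satisfies \eqref{data1}, then \eqref{eq1}-\eqref{inco} has a unique
non-negative solution $u\in C([0,\infty)\times\real^N)$
\cite[Theorem~6.2]{IL1}.

We use the comparison principle \cite[Theorem~3.9]{OS} in the following form.
Let $\Omega$ be a bounded domain, and let
$v,w\in C([t_1,t_2]\times\overline\Omega)$ be a subsolution and a supersolution
in $(t_1,t_2)\times\Omega$. If $v\le w$ on the parabolic boundary, then $v\le w$
everywhere. This extends at once to expanding balls.

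\begin{lemma}\label{le.comp}
Let $\rho$ be continuous, positive, and non-decreasing on $[t_1,t_2]$, and set
$D:=\{t_1<t<t_2,\ |x|<\rho(t)\}$. Let $v,w\in C(\overline D)$ be a subsolution
and a supersolution in $D$. If $v\le w$ at the points of $\overline D$ where
$t=t_1$ or $|x|=\rho(t)$, then $v\le w$ in $\overline D$.
\end{lemma}

\begin{proof}
Given $\e>0$, there is $h>0$ such that $v\le w+\e$ for
$\rho(t)-h\le|x|\le\rho(t)$. Split $[t_1,t_2]$ into finitely many intervals
$[s_i,s_{i+1}]$ on which $\rho$ varies by less than $h$. Comparing $v$ with
$w+\e$ successively in the cylinders $(s_i,s_{i+1})\times B_{\rho(s_i)}(0)$
gives $v\le w+\e$ in $\overline D$.
\end{proof}

\subsection{The self-similar profile}

The next statement is taken from \cite[Theorem~1.1, Lemmas~2.1 and~2.2]{IL2}.
For a function of $r>0$ we write
$\Delta_pf=r^{1-N}(r^{N-1}|f'|^{p-2}f')'$.

\begin{theorem}\label{th.profile}
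The profile $f$ in \eqref{defU} belongs to
$C^1([0,\infty))\cap C^2((0,\infty))$ and satisfies $f'(0)=0$ and
\begin{equation}\label{ODE}
-\Delta_pf+|f'|^q=\a f+\b rf',\qquad f>0,\qquad f'<0
\qquad\text{in } (0,\infty).
\end{equation}
Moreover, $r^{-p'}(f(0)-f(r))$ has a positive limit as $r\to0$, and
$r^\mu f(r)\to\omega\in(0,\infty)$ as $r\to\infty$.
\end{theorem}

\subsection{Tail behavior}

We first determine the sign of the right-hand side of the equation in
\eqref{ODE} for large $r$. Both proofs below use the identity
$(\mu+1)(p-1)=\mu-1$.

\begin{lemma}\label{le.H}
The function $H:=\a+\b rf'/f$ satisfies $H(r)\le-1$ for all large $r$.
\end{lemma}

\begin{proof}
By \eqref{ODE}, $(|f'|^{p-1})'\le\a f\le Cr^{-\mu}$. Given $h>0$, the mean value
theorem provides $\xi\in(r,r+hr)$ with $|f'(\xi)|=(f(r)-f(r+hr))/(hr)$, and
$|f'(r)|^{p-1}\ge|f'(\xi)|^{p-1}-Chr^{1-\mu}$. Multiplying by $r^{\mu-1}$, we
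find
$$
\liminf_{r\to\infty}\big(r^{\mu+1}|f'(r)|\big)^{p-1}
\ge\Big(\omega\,\frac{1-(1+h)^{-\mu}}{h}\Big)^{p-1}-Ch.
$$
Letting $h\to0$ gives $\liminf r|f'|/f\ge\mu$. Hence
$\limsup H\le\a-\b\mu<-1$ by \eqref{exp1}.
\end{proof}

The second estimate is a standard one for singular diffusion. It comes from a
barrier which is infinite on the boundary of a ball, like the large solutions of
\cite{BIV10}.

\begin{lemma}\label{le.tail}
There is $C_0=C_0(N,p)$ such that every solution
$u\in C([0,\infty)\times\real^N)$ to \eqref{eq1} satisfies
$$
u(t,x)\le\sup_{|y|\ge|x|/2}u(0,y)+C_0\,t^{\nu}|x|^{-\mu},\qquad t>0,\ x\ne0.
$$
\end{lemma}

\begin{proof}
For $|y|<1$ let $\Phi(y):=(1-|y|^{p'})^{-\mu}$. Then
$$
|\nabla\Phi|^{p-2}\nabla\Phi=(\mu p')^{p-1}(1-|y|^{p'})^{1-\mu}\,y,
$$
so that $\Delta_p\Phi\le C\Phi$. Choose $c>0$ with $\nu c^{2-p}=C$. For
$\varrho:=|x|/2$ and $\e>0$, set
$$
S(t,y):=\sup_{B_\varrho(x)}u(0)
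+c\,(t+\e)^\nu\varrho^{-\mu}\,\Phi\Big(\frac{y-x}{\varrho}\Big),
\qquad y\in B_\varrho(x).
$$
Since $\nu(p-1)=\nu-1$, we have $\partial_tS\ge\Delta_pS$ for $y\ne x$, while
$\partial_tS>0$ at $y=x$. Thus $S$ is a supersolution. It lies above $u$ at
$t=0$ and tends to infinity at $\partial B_\varrho(x)$, uniformly in $t\ge0$.
Comparison in slightly smaller balls gives $u(t,x)\le S(t,x)$. Letting $\e\to0$
proves the lemma with $C_0=2^\mu c$.
\end{proof}

\section{Self-similar subsolutions and supersolutions}\label{sec3}

We now construct the two barriers.

\begin{proposition}\label{pr.bar}
Let $A>0$ and $\e>0$. There are $\sigma\in(0,\b)$, radii $R_\pm\ge1/\e$, and
decreasing functions $F_\pm\in C([0,R_\pm])$ such that
\begin{equation}\label{Fpm}
|F_\pm-f|\le\e \ \text{ on } [0,R_\pm],\qquad F_+(R_+)\ge AR_+^{-\mu},\qquad
F_-(R_-)=0,
\end{equation}
and such that
\begin{equation}\label{Wpm}
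W_\pm(t,x):=t^{-(\a\pm\mu\sigma)}F_\pm\big(|x|\,t^{-(\b\pm\sigma)}\big)
\end{equation}
is a supersolution (sign $+$), respectively a subsolution (sign $-$), to
\eqref{eq1} in the set $\{0<t<2,\ |x|<R_\pm t^{\b\pm\sigma}\}$.
\end{proposition}

\begin{proof}
\textbf{Step~1. Choice of constants.} Let $z_0:=1/(5\a)$. Fix $n>1$ so large
that, with $m:=(2-p)(n-1)$,
\begin{equation}\label{choicen}
(1+z_0)^{-m}\le\frac15,\qquad (1+z_0)^n\omega>A.
\end{equation}
The function
$$
\psi(z):=\frac{1-(1+z)^{-m}}{z},\qquad \psi(0):=m,
$$
is a difference quotient of a concave function, so it decreases on
$(-1,\infty)$. Therefore
\begin{equation}\label{psi}
\psi(z)\ge\psi(z_0)\ge4\a \quad\text{for } -1<z\le z_0.
\end{equation}
Set $K:=(m+2)f(0)^{-1/n}$. By Lemma~\ref{le.H}, there is $r_0>0$ such that
\begin{equation}\label{r0}
H\le-1 \quad\text{and}\quad Kf^{1/n}\le\a \quad\text{on } [r_0,\infty).
\end{equation}
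The continuous function $(Kf^{1/n}-m)H-\a$ equals $\a>0$ at $r=0$, and $f'$
vanishes only at $r=0$. We can thus fix $L>0$ so large that
\begin{equation}\label{E0}
E_0:=(Kf^{1/n}-m)H-\a+Lf^{1/n-1}|f'|^q>0 \quad\text{on } [0,r_0].
\end{equation}

\medskip

\noindent\textbf{Step~2. Definition of the barriers.} Let $\delta\ne0$ be small.
From now on, $\pm$ stands for the sign of $\delta$. The function
$$
z(r):=\delta f(r)^{-1/n}
$$
has the sign of $\delta$, and $|z|$ increases to infinity. Define $R$ by
$z(R)=z_0$ if $\delta>0$, and by $z(R)=-1$ if $\delta<0$. Then $R\to\infty$ as
$\delta\to0$. On $[0,R]$ we set
$$
F:=(f^{1/n}+\delta)^n=(1+z)^nf.
$$
For $0<\sigma<\min\{|\delta|,\a/\mu\}$, so that $\sigma<\b$, let
$$
\tau:=1-K\delta,\qquad
\lambda(t):=(1+L\delta)^{1/\theta}\Big(\frac2t\Big)^{\pm\sigma},
$$
where $|\delta|$ is small enough for $\tau\in(0,2)$ and $1+L\delta>0$. The
barrier is
$$
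W(t,x):=(\tau t)^{-\a}\lambda(t)^\mu F(r),\qquad
r:=\lambda(t)\,|x|\,(\tau t)^{-\b}\le R.
$$
It has the form \eqref{Wpm} with $F_\pm(\xi)=aF(b\xi)$ and $R_\pm=R/b$, where
$a:=\tau^{-\a}\lambda(1)^\mu$ and $b:=\tau^{-\b}\lambda(1)$.

As $\delta\to0$, both $a$ and $b$ tend to $1$, uniformly in $\sigma$. Since $f$
is continuous and vanishes at infinity, it follows that
$\sup_{[0,R_\pm]}|F_\pm-f|\to0$. Moreover, $F_-(R_-)=0$ and
$$
R_+^\mu F_+(R_+)=ab^{-\mu}(1+z_0)^nR^\mu f(R)\longrightarrow(1+z_0)^n\omega>A.
$$
Hence \eqref{Fpm} holds, and $R_\pm\ge1/\e$, for $|\delta|$ small.

\medskip

\noindent\textbf{Step~3. The sign of $\cp W$.} Let $0<t<2$ and $0<r<R$. The
identities
$$
\a(p-1)+\b p=(\a+\b)q=\a+1,\qquad \mu(p-1)+p=\mu,\qquad (\mu+1)q=\mu+\theta
$$
give
\begin{equation}\label{PW}
\frac{(\tau t)^{\a+1}}{\lambda^\mu}\,\cp W
=-\Delta_pF+\lambda^\theta|F'|^q-\tau(\a F+\b rF')\mp\tau\sigma(\mu F+rF').
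\end{equation}
With $k:=(1+z)^{n-1}>0$, we have $F=k(1+z)f$ and $F'=kf'$. By \eqref{ODE},
$$
-\Delta_pF=k^{p-1}\big(Hf-|f'|^q\big)+(k^{p-1})'|f'|^{p-1},\qquad
\a F+\b rF'=kf\,(H+\a z).
$$
We divide \eqref{PW} by $kfz$, which has the sign of $\delta$, and obtain
\begin{align*}
\frac{(\tau t)^{\a+1}}{\lambda^\mu kfz}\,\cp W
={}&\frac{k^{p-2}-\tau}{z}\,H-\tau\a
+\frac{\lambda^\theta-1}{z}\,k^{q-1}\frac{|f'|^q}{f}\\
&+\frac{k^{q-1}-k^{p-2}}{z}\,\frac{|f'|^q}{f}
+\frac{(k^{p-1})'}{z}\,\frac{|f'|^{p-1}}{kf}\\
&-\frac{\tau\sigma}{|z|}\Big(\mu(1+z)+\frac{rf'}{f}\Big).
\end{align*}
Both terms on the second line are non-negative, because $q-1>p-2$ and both $k-1$
and $k'$ have the sign of $z$. The third line is bounded in absolute value by
$C_\delta\sigma$ on $[0,R]$, with $C_\delta$ independent of $\sigma$. As for the
first line, $k^{p-2}=(1+z)^{-m}$ and $t<2$ imply, for either sign of $\delta$,
$$
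\frac{k^{p-2}-\tau}{z}=Kf^{1/n}-\psi(z),\qquad
\frac{\lambda^\theta-1}{z}\ge\frac{L\delta}{z}=Lf^{1/n}.
$$
Consequently,
\begin{equation}\label{key}
\frac{(\tau t)^{\a+1}}{\lambda^\mu kfz}\,\cp W\ge E_\delta(r)-C_\delta\sigma,
\end{equation}
where
$$
E_\delta:=\big(Kf^{1/n}-\psi(z)\big)H-\tau\a+Lk^{q-1}f^{1/n-1}|f'|^q
$$
depends neither on $t$ nor on $\sigma$.

On $[r_0,R)$, \eqref{psi} and \eqref{r0} give $E_\delta\ge3\a-\tau\a\ge\a$. On
$[0,r_0]$, $E_\delta$ converges uniformly as $\delta\to0$ to the function $E_0$,
which is positive by \eqref{E0}. We fix $|\delta|$ so small that the conclusions
of Step~2 hold and $\inf_{[0,R)}E_\delta>0$ for both signs. We then fix $\sigma$
so small that the right-hand side of \eqref{key} is positive for both signs.
Thus $\cp W_+>0$ and $\cp W_-<0$ for $x\ne0$, where these functions are $C^2$
and have a non-zero gradient.

\medskip

\noindent\textbf{Step~4. The axis $x=0$.} We argue as in
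\cite[Lemma~2.3]{IL2}. The functions $W_\pm$ are $C^1$ with
$\nabla W_\pm(t,0)=0$. A test function $\varphi$ touching $W_\pm$ at $(t,0)$
therefore satisfies $\nabla\varphi=0$ and $\partial_t\varphi=\partial_tW_\pm$
there. Since $\mu\sigma<\a$, we have $\partial_tW_-(t,0)<0$, and $W_-$ is a
subsolution. Next, Theorem~\ref{th.profile} gives
$W_+(t,0)-W_+(t,x)\ge c(t)|x|^{p'}$ for small $|x|$, with $c(t)>0$. By
\eqref{flat}, no admissible function touches $W_+$ from below at $(t,0)$, and
$W_+$ is a supersolution.
\end{proof}

\section{Convergence to self-similarity}\label{sec4}

We apply the barriers to solutions whose initial data concentrate at the origin.
In both parts of the next result, the ordering for small times comes from the
inequality $\mu>\a/\b$.

\begin{proposition}\label{pr.conv}
Let $u_j\in C([0,\infty)\times\real^N)$, $j\ge1$, be non-negative solutions to
\eqref{eq1}.
\begin{itemize}
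\item[(a)] Assume that $u_j(0,x)\le\kappa|x|^{-\a/\b}$ with $\kappa$ independent
of $j$, and that $u_j(0)\to0$ uniformly on $\{|x|\ge r\}$ for each $r>0$. Then
$$
\limsup_{j\to\infty}\ \sup_{x\in\real^N}\big(u_j(1,x)-f(|x|)\big)\le0.
$$
\item[(b)] Assume that $u_j(0)\ge c\varrho_j^{-\a/\b}$ on $B_{\varrho_j}(x_j)$,
where $c>0$, $x_j\to0$, and $0<\varrho_j\to0$. Then
$$
\liminf_{j\to\infty}\ \inf_{x\in\real^N}\big(u_j(1,x)-f(|x|)\big)\ge0.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\e>0$ and let $W_\pm$ be given by Proposition~\ref{pr.bar} with
$A:=C_0+1$.

\smallskip

\noindent\textbf{Case~(a).} Set $\rho(t):=R_+t^{\b+\sigma}$ and
$h_j(r):=\sup_{|y|\ge r/2}u_j(0,y)$. We claim that, for all large $j$,
\begin{equation}\label{lateral}
h_j(\rho(t))\le t^\nu\rho(t)^{-\mu}=R_+^{-\mu}\,t^{-\a-\mu\sigma},
\qquad 0<t\le1.
\end{equation}
Indeed, $h_j(\rho(t))\le\kappa(R_+/2)^{-\a/\b}\,t^{-\a-\sigma\a/\b}$. Since
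$\mu>\a/\b$, this proves \eqref{lateral} on some interval $(0,t_*]$ which does
not depend on $j$. On $[t_*,1]$, it suffices to note that
$h_j(\rho(t))\le h_j(\rho(t_*))\to0$.

Fix such a $j$. By Lemma~\ref{le.tail}, \eqref{lateral}, and \eqref{Fpm},
$$
u_j(t,x)\le AR_+^{-\mu}\,t^{-\a-\mu\sigma}\le W_+(t,x)
\qquad\text{for } |x|=\rho(t),\ 0<t\le1.
$$
Furthermore, $u_j$ is bounded near $(0,0)$, while the minimum of $W_+(t)$ over
$\{|x|\le\rho(t)\}$ tends to infinity as $t\to0$. Lemma~\ref{le.comp} therefore
applies on $[t_1,1]$ for $t_1>0$ small enough, and gives
$$
u_j(1,x)\le F_+(|x|)\le f(|x|)+\e \qquad\text{for } |x|\le R_+.
$$
For $|x|\ge R_+$, Lemma~\ref{le.tail} and \eqref{lateral} with $t=1$ give
$u_j(1,x)\le AR_+^{-\mu}\le A\e^\mu$. As $\e$ is arbitrary, (a) follows.

\smallskip

\noindent\textbf{Case~(b).} Define $t_j$ by $R_-t_j^{\b-\sigma}=\varrho_j$, so
that $t_j\to0$. Since $\mu>\a/\b$, we have, for large $j$ and
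$|x|\le\varrho_j$,
$$
W_-(t_j,x)\le F_-(0)\,t_j^{-\a+\mu\sigma}
\le cR_-^{-\a/\b}\,t_j^{-\a+\sigma\a/\b}=c\varrho_j^{-\a/\b}\le u_j(0,x+x_j).
$$
As $W_-$ vanishes for $|x|=R_-t^{\b-\sigma}$ and $u_j\ge0$, we may apply
Lemma~\ref{le.comp} on $[t_j,1+t_j]$ to $W_-$ and $u_j(t-t_j,x+x_j)$. Extending
$F_-$ and $W_-$ by zero, we find
$$
u_j(1,x)\ge W_-(1+t_j,x-x_j),\qquad x\in\real^N.
$$
The right-hand side converges uniformly to $F_-(|x|)$. Finally, $F_-\ge f-\e$ on
$[0,\infty)$, by \eqref{Fpm} and because $f\le f(R_-)\le\e$ beyond $R_-$. This
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.asympt}]
Let $T_j\to\infty$ and $u_j(t,x):=T_j^\a u(T_jt,T_j^\b x)$. Then
$$
|x|^{\a/\b}u_j(0,x)=|y|^{\a/\b}u_0(y),\qquad y=T_j^\b x.
$$
By \eqref{data2}, the right-hand side is a bounded function of $y$ which
vanishes at infinity. Hence Proposition~\ref{pr.conv}~(a) applies.

Next, $u_0\ge c_0>0$ on some ball $B_\varrho(x_0)$. Thus
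$u_j(0)\ge c_0T_j^\a=c_0\varrho^{\a/\b}\varrho_j^{-\a/\b}$ on
$B_{\varrho_j}(x_j)$, where $\varrho_j:=T_j^{-\b}\varrho$ and
$x_j:=T_j^{-\b}x_0$. Hence Proposition~\ref{pr.conv}~(b) applies as well, and
\[
T_j^\a\|u(T_j)-U(T_j)\|_\infty=\sup_{x\in\real^N}|u_j(1,x)-f(|x|)|
\longrightarrow0. \qedhere
\]
\end{proof}

\section{Very singular solutions}\label{sec5}

The proof of Theorem~\ref{th.asympt} is complete. We now show that
Proposition~\ref{pr.conv} also leads to Theorem~\ref{th.VSS}, for the class of
solutions considered in \cite{IL3}.

\begin{definition}\label{def.VSS}
A non-negative solution $u$ to \eqref{eq1} in $Q_\infty$ is very singular if
$u(t)\in L^1(\real^N)\cap W^{1,\infty}(\real^N)$ for $t>0$ and if, for every
$r>0$,
\begin{equation}\label{trace}
\lim_{t\to0}\int_{\{|x|\le r\}}u(t,x)\,dx=\infty,\qquad
\lim_{t\to0}\int_{\{|x|\ge r\}}u(t,x)\,dx=0.
\end{equation}
\end{definition}

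This class contains $U$ \cite{IL2} and is invariant under \eqref{resc}. To turn
\eqref{trace} into pointwise information, we quote three properties of the
solution $u$ with initial condition satisfying \eqref{data1}. First, it solves
\eqref{eq1} in the sense of distributions \cite[Theorem~6.2]{IL1}. Second, by
\cite[Theorem~1.3]{IL1},
\begin{equation}\label{grad}
|\nabla u(t,x)|\le C\big(\|u_0\|_\infty^{1/(\a p)}+t^{-1/p}\big)\,u(t,x)^{2/p}.
\end{equation}
Third, $u$ lies below the solution to $\partial_tv=\Delta_pv$ with $v(0)=u_0$.
With $\eta:=1/(p-N(2-p))>0$, \cite[Theorem~III.6.2]{DBH90} then gives
\begin{equation}\label{DBH}
u(t,x)\le Ct^{-N\eta}\Big(\int_{B_{2R}(x)}u_0\,dy\Big)^{p\eta}
+Ct^\nu R^{-\mu},\qquad R>0.
\end{equation}
Here and below, $C$ depends only on $N$, $p$, and $q$.

\begin{proof}[Proof of Theorem~\ref{th.VSS}]
Let $u$ be a very singular solution. The properties just quoted hold for
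$u(s+\cdot)$, $s>0$.

\medskip

\noindent\textbf{Step~1. Upper bound.} We first derive two pointwise bounds, as
in \cite{BKL04,IL3}. Applying \eqref{DBH} to $u(s+\cdot)$ with $R=|x|/4$ and
letting $s\to0$, we infer from \eqref{trace} that
\begin{equation}\label{tailVSS}
u(t,x)\le Ct^\nu|x|^{-\mu}.
\end{equation}
Next, there is $\kappa>0$ such that $\Gamma(\xi):=\kappa\xi^{-\a/\b}$ solves
$(|\Gamma'|^{p-2}\Gamma')'=|\Gamma'|^q$. Since $\Gamma'<0$, the function
$\Gamma(|x|-r)+\e$ is a supersolution in $\{|x|>r\}$ for all $r,\e>0$. Given
$T>0$, \eqref{tailVSS} shows that it lies above $u$ on the parabolic boundary of
$(s,T)\times\{r+s<|x|<1/s\}$ for all small $s>0$. We compare, and let $s$, $\e$,
and $r$ tend to zero in this order, to get $u(t,x)\le\kappa|x|^{-\a/\b}$.

These two bounds allow us to apply Proposition~\ref{pr.conv}~(a) to
$u_j:=u(1/j+\cdot)$, whence $u(1)\le U(1)$. The same holds for every rescaling
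\eqref{resc} of $u$, so $u\le U$ in $Q_\infty$. In particular,
$\Theta(t):=t^\a\|u(t)\|_\infty\le f(0)$, and \eqref{grad} with initial time
$t/2$ gives
\begin{equation}\label{gradVSS}
|\nabla u(t,x)|\le Ct^{-1/p}u(t,x)^{2/p}\le Ct^{-\a-\b}.
\end{equation}

\medskip

\noindent\textbf{Step~2. $\Theta(t)$ does not tend to zero as $t\to0$.} Let
$M(t):=\|u(t)\|_1$. By \eqref{tailVSS} and \eqref{gradVSS},
$|\nabla u|^{p-1}=O(|x|^{1-\mu})$, locally uniformly in $t>0$. If we test
\eqref{eq1} with a cut-off function $\zeta(x/R)$, the diffusion term is thus
$O(R^{N-\mu})$, which vanishes as $R\to\infty$. Hence $M$ is locally absolutely
continuous and $M'=-\int|\nabla u|^q\,dx$. It follows from \eqref{gradVSS} that
\begin{equation}\label{mass}
-tM'(t)\le C\,\Theta(t)^{(2q-p)/p}M(t).
\end{equation}
On the other hand, $\a-N\eta=p\eta(\a-N\b)$, so \eqref{DBH} with initial time
$t/2$ and $R\to\infty$ gives
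\begin{equation}\label{smooth}
\Theta(t)\le C\big(t^{\a-N\b}M(t/2)\big)^{p\eta}.
\end{equation}
Suppose that $\Theta(t)\to0$ as $t\to0$. Then \eqref{mass} implies
$M(t)=O(t^{-\e})$ for every $\e>0$. Since $\a>N\b$, \eqref{smooth} shows that
$\Theta(t)$ is bounded by a positive power of $t$. Using \eqref{mass} again, we
find that $M$ is bounded near $t=0$, which contradicts \eqref{trace}.

\medskip

\noindent\textbf{Step~3. Lower bound.} By Step~2, there are $c>0$, $s_j\to0$,
and $x_j\in\real^N$ such that $u(s_j,x_j)\ge2cs_j^{-\a}$. Then $x_j\to0$ by
\eqref{tailVSS}. By \eqref{gradVSS}, $u(s_j)\ge cs_j^{-\a}$ on the ball with
center $x_j$ and radius $\varrho_j:=cs_j^\b/C$. Proposition~\ref{pr.conv}~(b),
applied to $u_j:=u(s_j+\cdot)$, yields $u(1)\ge U(1)$. Rescaling as in Step~1,
we conclude that $u=U$ in $Q_\infty$.
\end{proof}

\end{document}
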